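\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\newcommand{\FT}{\mathcal{F}^{(2)}}
\newcommand{\EFL}{\mathrm{EFO}^{(2)}}
\newcommand{\maxV}{\textsc{maxV}}
\newcommand{\bids}{\mathbf{b}}
\newcommand{\sbids}{\mathbf{s}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\newcommand{\Prob}{\operatorname{\mathbf{Pr}}}

\title{Competitive analysis via explicit auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Gravin and Lu used benchmark decomposition to bound the competitive ratio of prior-free auctions in three settings. We give short, self-contained proofs of their three bounds. Two of the proofs also give better constants.
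\begin{itemize}
\item Multi-unit auctions. The passage from ratio $\beta$ with unlimited supply to ratio $\beta+\frac{\ell-2}{\ell}$ with $\ell$ units follows from one affine bound on the revenue curve.
\item General downward-closed environments. Vickrey auctions with sampled reserve prices give ratio $6$ in place of $6.51$, with no profit extractor.
\item Unlimited supply online auctions. An explicit pricing rule gives the optimal ratio $4$ in place of $4.12$.
\end{itemize}
The main simplification is in the online theorem. Its earlier proof rests on the characterization of optimal offline auctions and on an exact computation with the equal revenue distribution. The new proof is a case analysis of about one page and uses neither.
\end{abstract}

\section{Introduction}

A prior-free auction is judged by comparing its revenue with a benchmark on every vector of bids. Chen, Gravin and Lu~\cite{CGL} showed that it pays to change the benchmark in the course of the analysis: they bound the target by more convenient functions and compete against those. This step may discard information, and a proof that has discarded too much needs a very good auction to finish. In their online theorem it needs an exactly optimal one. We keep a term that their analysis drops, and an elementary auction then suffices.

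There are $n$ bidders, each with a private value for a service. A bidder's utility is the value received minus the payment. The settings are the three of~\cite{CGL}.
\begin{itemize}
\item Limited supply. At most $\ell$ bidders are served. Without this limit we have a digital goods auction.
\item Downward-closed permutation environments. Subsets of feasible sets are feasible, and bidders are assigned to the elements of the set system at random.
\item Online auctions. Supply is unlimited, and bidders with adversarial values arrive in uniformly random order. Each allocation and payment is fixed on arrival.
\end{itemize}

\subsection{Benchmarks and Competitive Analysis}

We index every bid vector so that $b_1\ge b_2\ge\dots\ge b_n\ge0$, break ties by a fixed order on the bidders' names, and put $b_k=0$ for $k>n$. Deleting bidder $i$ leaves the vector $\bids_{-i}$.

An auction is \emph{truthful} if bidding one's value is a dominant strategy for every outcome of the auction's coins. This holds when winning is monotone in a bidder's own bid and each winner pays the threshold bid. We write $\A(\bids)$ for the expected revenue of $\A$, and call $\A$ \emph{$\beta$-competitive} against $f$ if $\beta\A(\bids)\ge f(\bids)$ for all $\bids$.

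The benchmarks for unlimited supply are
\[
\FT(\bids)=\max_{k\ge2}\,k\,b_k
\qquad\text{and}\qquad
\maxV(\bids)=\max_{k\ge2}\,(k-1)\,b_k .
\]
Both vanish on a single bid. In the other settings the benchmark is $\EFL$, the optimal envy-free revenue after $b_1$ is lowered to $b_2$~\cite{HY}. Formulas for it appear in Sections~\ref{sec:limited} and~\ref{sec:down}.

\subsection{Results and Techniques}

We regard the online bound against $\FT$ as the main theorem of~\cite{CGL}, since its proof is by far the deepest. We also prove the other two bounds announced in that paper's abstract.\footnote{The abstract and table of~\cite{CGL} print $3.24$ for limited supply. The bound in its Theorem~2.2 is the one shown here, which tends to about $3.42$ for the optimal $\beta$.} The three sections can be read independently.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
 & Limited supply & Downward-closed & Online\\
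 & $\EFL$ & $\EFL$ & $\FT$\\
\hline
Upper bounds of~\cite{CGL} & $\beta+(\ell-2)/\ell$ & $6.51$ & $4.12$\\
\hline
Upper bounds here & $\beta+(\ell-2)/\ell$ & $6$ & $4$ (optimal)\\
\hline
\end{tabular}
\end{center}

The online proof in~\cite{CGL} reduces the problem to the offline benchmark $\max(4b_2,3b_3,4b_4,\dots)$. It then appeals to the theory of~\cite{CGL14} to identify the equal revenue distribution as the worst case, and evaluates the benchmark on that distribution through a recursion from~\cite{GHKS} and binomial integrals. We bypass this auxiliary offline theorem (Theorem~4.4 there) and do not reprove it. The term $4b_2$ in the benchmark is an upper estimate for $4b_2-2\FT(\bids_{-1})$. Keeping the negative term leaves enough room for a rule with three kinds of prices.

In downward-closed environments, the earlier auction rejects everyone when the market fails to dominate a random sample. Ours sells as many units as it can. The shortfall is at most half a unit in expectation, and a Vickrey auction pays for it. This removes the need for the profit extractor and for the subadditivity of the benchmark.

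In the two offline settings we combine auctions as in the decomposition lemma of~\cite{CGL}.

\begin{lemma}[Mixing]\label{lem:mix}
Let $\A_1,\A_2$ be truthful, and let $\lambda_1,\lambda_2\ge0$, not both zero, satisfy $\lambda_1\A_1(\bids)+\lambda_2\A_2(\bids)\ge f(\bids)$ for all $\bids$. Then some truthful auction is $(\lambda_1+\lambda_2)$-competitive against $f$.
\end{lemma}
\begin{proof}
Run $\A_i$ with probability $\lambda_i/(\lambda_1+\lambda_2)$.
\end{proof}

\subsection{Related Work}

For digital goods, Goldberg et al.~\cite{GHKS} proved a lower bound $\lambda_n$ on the ratio against $\FT$, with limit about $2.42$, and Chen, Gravin and Lu~\cite{CGL14} proved it tight. Our online rule uses two older tools. One is the cost sharing of Moulin and Shenker~\cite{MS}, used for profit extraction by Fiat et al.~\cite{FGHK}. The other is a revenue target that is random on a logarithmic scale, as in the consensus estimates of Goldberg and Hartline~\cite{GH}.

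Hartline and Yan~\cite{HY} introduced the envy-free benchmark; see also~\cite{DHY}. Ha and Hartline~\cite{HH} obtained ratio $11$ in downward-closed environments, and Devanur, Ha and Hartline~\cite{DHH} obtained $7.5$. From~\cite{HH} we take biased sampling, its analysis by a random walk, and the restriction of an optimal outcome to the sample. Working inside a position environment contained in the given one appears in~\cite{DHH}. Both~\cite{HH} and~\cite{CGL} have devices that keep the highest bids out of the sample, and ours is a variant of these.

The online model is that of Koutsoupias and Pierrakos~\cite{KP}, who proved the lower bound $4$ and a reduction to offline auctions that loses a factor of two. The induction on the last bidder in Lemma~\ref{lem:last} comes from~\cite{CGL}. Lu, Wan and Zhang~\cite{LWZ} later studied these problems with predictions. We know of no earlier improvement of the ratios $4.12$ and $6.51$.

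\section{Limited supply}\label{sec:limited}

The auction in this section is the one of~\cite{CGL}, built on the reduction of~\cite{GHKSW}. Only the estimate of the benchmark is new. Let $2\le\ell<n$, adding zero bids if necessary.

\begin{definition}
Let $\widehat g$ be the least concave function on $[2,n]$ with $\widehat g(j)\ge jb_j$ for $j=2,\dots,n$. With $\ell$ units, $\EFL(\bids)=\max_{2\le j\le\ell}\widehat g(j)$.
\end{definition}

\begin{theorem}
If a truthful digital goods auction for $\ell$ bidders is $\beta$-competitive against $\FT$, then some truthful $\ell$-unit auction is $\bigl(\beta+\frac{\ell-2}{\ell}\bigr)$-competitive against $\EFL$.
\end{theorem}
\begin{proof}
Put $G=\FT(b_1,\dots,b_\ell)$ and $w=b_{\ell+1}$, so that $G\ge2w$. We have $jb_j\le G$ for $2\le j\le\ell$ and $jb_j\le jw$ for $j>\ell$. In both cases $jb_j\le G+(j-2)w$. The right side is affine in $j$, so it also bounds $\widehat g(j)$. Hence
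\[
\EFL(\bids)\le G+(\ell-2)w .
\]
Let $\A_1$ run the given auction on the $\ell$ highest bidders, listed by name, and raise every price to at least $w$. As long as a bidder stays among these $\ell$, neither the selected set nor $w$ depends on that bidder's bid. So $\A_1$ is truthful, and it earns at least $G/\beta$. The $\ell$-unit Vickrey auction $\A_2$ earns $\ell w$. Apply Lemma~\ref{lem:mix} with weights $\beta$ and $(\ell-2)/\ell$.
\end{proof}

Taking $\beta$ to be the optimal ratio $\lambda_\ell$ gives Theorem~2.2 of~\cite{CGL}.

\section{Downward-Closed environments}\label{sec:down}

As in~\cite{DHH,DHY}, an outcome is a vector $x$ of service probabilities, and a bidder with value $v_i$ who pays $p_i$ has utility $v_ix_i-p_i$. The set $X\subseteq[0,1]^n$ of feasible outcomes is compact and invariant under permutations of coordinates. It is also downward closed: $0\le y\le x\in X$ implies $y\in X$. Let $\xi$ be the largest coordinate of any vector in $X$.

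The outcomes that admit envy-free prices are those with $x_1\ge\dots\ge x_n$, and their largest envy-free revenue is $\sum_k kb_k(x_k-x_{k+1})$, where $x_{n+1}=0$~\cite[Section~3]{DHY}. Substituting $d_k=x_k-x_{k+1}$ puts the benchmark in the following form.

\begin{definition}
A \emph{plan} is a vector $d\in\mathbb{R}_{\ge0}^n$ whose tail sums $x_j=\sum_{k\ge j}d_k$ form a vector of $X$. The benchmark is
\[
\EFL(\bids)=\max_{\text{plans }d}\ \sum_k d_k\,k\,b_{\max(k,2)} .
\]
\end{definition}

Every plan has $\sum_kd_k\le\xi$. We mix two auctions. The Vickrey auction $\A_1$ serves the highest bidder with probability $\xi$ and earns $\xi b_2$. The sampling auction $\A_2$ works as follows.
\begin{itemize}
\item Sample each bidder independently with probability $1/3$, and let $\sbids$ be the sampled bids. Put $r_k=s_{\max(k,2)}$. Choose a plan $d$ attaining $\EFL(\sbids)=\sum_kd_k\,k\,r_k$, by a rule that depends only on $(r_k)$.
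\item Call the unsampled bidders and the highest sampled bidder \emph{eligible}. For each $k$, \emph{sale $k$} serves the $k$ highest eligible bidders who bid at least $r_k$, or all of them if there are fewer. Its winners pay their threshold bids.
\item A bidder's service probability and payment are the sums over all sales, with weight $d_k$ on sale $k$.
\end{itemize}

\begin{theorem}
In every downward-closed permutation environment, running $\A_1$ or $\A_2$ with equal probability is truthful and $6$-competitive against $\EFL$.
\end{theorem}
\begin{proof}
The $j$-th highest eligible bidder can win only sales $k\ge j$, and so is served with probability at most $\sum_{k\ge j}d_k$. Thus $\A_2$ is feasible.

Fix the sampled set. The bids that make a given bidder eligible form an upper interval. On this interval, $r$, $d$ and the set of other eligible bidders do not depend on that bidder's bid. So the bidder faces a fixed weighted sum of threshold rules, and $\A_2$ is truthful. Every winner of sale $k$ has threshold at least $r_k$.

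Let $S_j$ be the number of sampled bidders among the $j$ highest.

\begin{claim}
$\E[\EFL(\sbids)]\ge\frac13\EFL(\bids)-\frac12\xi b_2$.
\end{claim}
\begin{proof}
Let $d^*$ attain $\EFL(\bids)$. Move each weight $d_k^*$ to the index $S_k$ if $S_k\ge2$, and discard it otherwise. Since $S_k\le k$, no tail sum grows, and the result is a plan. When $S_k\ge2$ we have $r_{S_k}\ge b_k=b_{\max(k,2)}$. Therefore
\[
\EFL(\sbids)\ge\sum_k d_k^*\,b_{\max(k,2)}\bigl(S_k-\mathbf 1[S_k=1]\bigr).
\]
Take expectations, using $\E S_k=k/3$ and $\Prob[S_k=1]=\frac k2\bigl(\frac23\bigr)^k\le\frac12$.
\end{proof}

\begin{claim}
$\A_2(\bids)\ge\E[\EFL(\sbids)]-\frac12\xi b_2$.
\end{claim}
\begin{proof}
Let $D=\max\{0,\max_j(2S_j-j-1)\}$. Suppose $r_k>0$, and let $j$ be the rank in $\bids$ of the $k$-th highest sampled bidder, so that $S_j=k$. The $j$ highest bidders all bid at least $r_k$, and $j-k+1$ of them are eligible. So sale $k$ has at least $\min(k,j-k+1)\ge k-D$ winners. As $r_k\le b_2$, the revenue is at least
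\[
\sum_kd_k\,r_k\,(k-D)\ge\EFL(\sbids)-D\,\xi b_2 .
\]
Since $\frac13\cdot2+\frac23\cdot\frac12=1$, the sequence $2^{2S_j-j}$ is a nonnegative martingale of mean $1$. By the maximal inequality it reaches $2^t$ with probability at most $2^{-t}$. Hence $\E D\le\sum_{t\ge2}2^{-t}=\frac12$.
\end{proof}

The claims give $3\A_1(\bids)+3\A_2(\bids)\ge\EFL(\bids)$, and Lemma~\ref{lem:mix} finishes the proof.
\end{proof}

\section{Online Auctions}\label{sec:online}

We consider auctions that offer each arriving bidder a random price whose distribution depends only on the multiset of earlier bids. The bidder buys if the bid is at least the price. Such an auction is truthful and need not know $n$.

Let $P(\bids)$ be the sum over $i$ of the expected payment of bidder $i$ when $i$ arrives last. For a symmetric benchmark $f$ that vanishes on a single bid, put
\[
\Delta f(\bids)=\sum_{i=1}^n\bigl(f(\bids)-f(\bids_{-i})\bigr).
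\]

\begin{lemma}\label{lem:last}
If $\beta P(\bids)\ge\Delta f(\bids)$ for all $\bids$ with at least two bids, then the online auction $\A$ is $\beta$-competitive against $f$.
\end{lemma}
\begin{proof}
We use induction on $n$; the case $n=1$ is trivial. The last bidder is uniformly random, and the others arrive in uniformly random order. Hence
\[
\beta\A(\bids)=\frac1n\sum_i\beta\A(\bids_{-i})+\frac\beta nP(\bids)
\ge\frac1n\sum_if(\bids_{-i})+\frac1n\Delta f(\bids)=f(\bids).\qedhere
\]
\end{proof}

Next we recall cost sharing~\cite{MS,FGHK}. For a target $R>0$ and a vector $\sbids$ of bids, let $m\ge1$ be the largest integer such that $\sbids$ has at least $m-1$ bids that are at least $R/m$. The \emph{share price} is $p(R,\sbids)=R/m$.

\begin{lemma}\label{lem:share}
If $0<R\le\FT(\bids)$, then offering each bidder $i$ the price $p(R,\bids_{-i})$ collects at least $R$.
\end{lemma}
\begin{proof}
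Let $m$ be the largest integer with $mb_m\ge R$, and fix $i\le m$. The vector $\bids_{-i}$ has $m-1$ bids that are at least $R/m$. If it had $m'-1$ bids that are at least $R/m'$ for some $m'>m$, then $b_i$ would be one more such bid, contradicting the choice of $m$. So each of the $m$ highest bidders is offered $R/m$ and buys.
\end{proof}

Our auction makes no offer to the first bidder. For each later bidder, let $\sbids$ be the earlier bids and $s_1$ the highest of them.
\begin{itemize}
\item If $s_1\ge\frac56\FT(\sbids)$, offer $s_1$.
\item Otherwise, with probability $\frac9{20}$ offer $\frac56\FT(\sbids)$. With probability $\frac12\ln3$ offer $p(R,\sbids)$, where $R$ is drawn from $\bigl[\frac12\FT(\sbids),\frac32\FT(\sbids)\bigr]$ with density proportional to $1/R$. With the remaining probability make no offer.
\end{itemize}
The probabilities add up to less than $1$ because $\ln3<1.1$. In the second branch, the unconditional density of $R$ on its interval is $1/(2R)$.

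\begin{theorem}\label{thm:main}
This online auction is $4$-competitive against $\FT$ for every number of bidders.
\end{theorem}
\begin{proof}
Fix $\bids$ with $n\ge2$, and write
\[
F=\FT(\bids),\qquad \phi=\FT(\bids_{-1}),\qquad \Delta=\Delta\FT(\bids).
\]
By Lemma~\ref{lem:last} it suffices to show that $P(\bids)\ge\Delta/4$. The benchmark is monotone in the bids, so
\begin{equation}\label{eq:between}
\phi\le\FT(\bids_{-i})\le F\qquad\text{for every }i .
\end{equation}
Choose $2\le k\le n$ with $F=kb_k$. Bidders $i>k$ contribute nothing to $\Delta$. For the others there are two possibilities.
\begin{enumerate}
\item[(a)] If $k\ge3$, then $\FT(\bids_{-i})\ge(k-1)b_k=F-b_k$ for all $i\le k$. Hence $\Delta\le F\le\frac32\phi$.
\item[(b)] If $k=2$, then \eqref{eq:between} gives $\Delta\le2(F-\phi)\le4b_2$.
\end{enumerate}
We now compare $\frac56\phi$ with the two highest bids.

\medskip\noindent\emph{Case 1: $\frac56\phi\le b_2$.}
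When bidder $1$ arrives last, the offer is $b_2$ and is accepted. We have $\Delta\le\frac95b_2$ under (a) and $\Delta\le4b_2$ under (b). So $P(\bids)\ge b_2\ge\Delta/4$.

\medskip
In the remaining cases $b_2<\frac56\phi$, and then
\[
0\le\Delta\le M:=\min(F,\,3\phi-F).
\]
Indeed, under (a) we have $M=F$. Under (b) we have $F=2b_2<\frac53\phi$, so $2(F-\phi)$ is at most both $F$ and $3\phi-F$. It is therefore enough to show that $P(\bids)\ge M/4$.

\medskip\noindent\emph{Case 2: $b_2<\frac56\phi\le b_1$.}
When bidder $1$ arrives last, the offer is $\frac56\phi$ with probability $\frac9{20}$, and this offer is accepted. Since $M\le\frac32\phi$,
\[
P(\bids)\ge\frac9{20}\cdot\frac56\,\phi=\frac38\,\phi\ge\frac M4 .
\]

\noindent\emph{Case 3: $b_1<\frac56\phi$.}
By \eqref{eq:between}, whichever bidder arrives last is handled by the second branch, and that bidder's range of targets contains
\[
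I=\bigl[\tfrac12F,\ \min(F,\tfrac32\phi)\bigr].
\]
This interval has length $M/2$. For each $R\in I$, the share prices collect at least $R$ in total by Lemma~\ref{lem:share}. Adding the bidders' expected payments gives
\[
P(\bids)\ge\int_I R\cdot\frac{dR}{2R}=\frac M4 .\qedhere
\]
\end{proof}

Koutsoupias and Pierrakos~\cite{KP} proved that no truthful online auction has ratio below $4$ against $\FT$, even for two bidders. Together with Theorem~\ref{thm:main}, this closes the gap $[4,4.12]$ left in~\cite{CGL}.

\begin{corollary}
The optimal competitive ratio of online auctions against $\FT$ is exactly $4$.
\end{corollary}

\subsection{The benchmark \maxV}

For completeness we restate the argument of~\cite{CGL} for $\maxV$ in terms of Lemma~\ref{lem:last}. Let $\maxV(\bids)=(k-1)b_k$. Deleting a bidder lowers $\maxV$ by at most $b_k$, and only the $k$ highest bidders can lower it. So $\Delta\maxV(\bids)\le kb_k\le\FT(\bids)$.

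Take offline auctions that are $\beta$-competitive against $\FT$ for each number of bidders, and make them symmetric by relabeling the bidders at random. Offer each arriving bidder the price that the offline auction would set among the bidders present. Then $\beta P(\bids)\ge\FT(\bids)$, so this online auction is $\beta$-competitive against $\maxV$.

\end{document}
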